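\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\JJ}{\mathcal J}
\renewcommand{\SS}{\mathcal S}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\oN}{\overline N}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title[Modular characters of symplectic groups]{Modular characters of symplectic groups for special highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of odd characteristic $p$. We give a closed formula for the character of the simple $\Sp(2g,K)$-module whose highest weight is any multiple of any fundamental weight. More generally, we determine the character for every highest weight that is special in the sense of Mathieu and Papadopoulo. These weights include the $p-1$ weights of Gilmer and Masbaum, and we obtain Verlinde-like dimension formulae for infinitely many further families.
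\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and an algebraically closed field $K$ of characteristic $p$. Write $L_p(\la)$ for the simple $\Sp(2g,K)$-module of highest weight $\la$. The fundamental weights $\om_1,\dots,\om_g$ are numbered as in Bourbaki, and $\om_0=0$.

In principle the character of $L_p(\la)$ can be extracted from $p$-Kazhdan--Lusztig polynomials \cite{RW}. Explicit answers valid in every rank exist for only a few families. The fundamental weights were settled by Premet and Suprunenko \cite{PS}, Gow \cite{Go} and Foulle \cite{F2}. Suprunenko and Zalesskii treated the two modules of dimension $(p^g\pm1)/2$ \cite{ZS} and the truncated symmetric powers \cite{SZ}. Foulle \cite{F1} combined Howe duality with the modular Verlinde formula. This method applies when the Howe dual weight lies in the fundamental alcove, and it gives $L_p(m\om_g)$ for $m\le(p-3)/2$. Using Integral TQFT, Gilmer and Masbaum \cite{GM} found the characters, and Verlinde-like dimension formulae, for $p-1$ weights in each rank. They asked whether other families have such formulae.

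For general linear groups much more is known. Mathieu and Papadopoulo \cite{MP} computed the character for a class of weights which they call special, and which contains every $p$-restricted multiple of a fundamental weight. Here we prove the symplectic counterpart of their theorem. The Howe dual weights are now arbitrarily far from the fundamental alcove, and the dual group may have Coxeter number greater than $p$.

Write $\la=\om_{k_1}+\dots+\om_{k_m}$ with $0\le k_1\le\dots\le k_m\le g$. We call $\la$ \emph{special} if $m+k_m-k_1\le p$. For large $g$ there are about $2^{p-1}g$ special weights. We encode $\la$ by the vector
\[
x=(x_1>\dots>x_m>0),\qquad x_j=g-k_j+m+1-j ,
\]
so that $\la$ is special if and only if $x_1-x_m<p$. Put $L[x]=L_p(\la)$ and let $\chi[x]$ be the Weyl character of $\la$. Both are understood to be zero if $x_1>g+m$. Let $W$ be the group of signed permutations of $m$ coordinates. Extend $\chi[\,\cdot\,]$ to $\Z^m$ by $\chi[wy]=\det(w)\chi[y]$, so that it vanishes on vectors fixed by a reflection. Finally put
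\[
\nu=\sum_j\lfloor x_j/p\rfloor,\qquad |n|=n_1+\dots+n_m\quad(n\in\Z^m),
\]
and for an integer $\mu\ge0$ with $p$-adic digits $\mu_i$ put
\[
\Phi_\mu(u)=\prod_{i\ge0}\frac{1-u^{(p-\mu_i)p^i}}{1-u^{p^{i+1}}}.
\]

\begin{thm}\label{A}
Let $1\le m\le p-1$ and $1\le k\le g$. Let $x=(g-k+m,\dots,g-k+1)$ and $h=\lfloor(x_1+x_m)/p\rfloor$. Call $\{i,j\}$ a \emph{pair} if $i\ne j$ and $p\mid x_i+x_j$. Let $F$ be the set of those $j$ which lie in no pair and satisfy $p\nmid x_j$, and let $e$ be $|F|$ plus the number of pairs.

If $h>0$, let $\nu^*=0$ for $m$ even, $\nu^*=\nu$ for $m$ and $h$ odd, and $\nu^*=\nu-\lfloor|F|/2\rfloor$ otherwise. Define $\gamma:\Z\to\Z$ by $\sum_i\gamma(i)u^i=\Phi_{\nu^*}(u)/(1-u)^e$, and put
\[
\Gamma=\sum_{|n|\ \mathrm{even}}\chi[x+pn]\ \sum_{S\subset F}\gamma\Big(\Big\lfloor\tfrac12\Big(|n|-\sum_{j\in S}(2n_j+h+1)\Big)\Big\rfloor\Big),
\]
where $|S|$ is required to be even if $p$ divides some $x_j$. Then $\ch L_p(m\om_k)$ equals
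\begin{align*}
&\Gamma&&\text{if }x_1\ge p&&(\text{Case I}),\\
&\frac12\Big(\Gamma+\sum_{n\in2\Z^m}\chi[x+pn]\Big)&&\text{if }x_1<p,\ h=1&&(\text{Case II}),\\
&\frac12\sum_{|n|\ \mathrm{even}}\Big(\delta_n+\prod_{\text{pairs }\{i,j\}}\frac{n_i+n_j+1}2\Big)\chi[x+pn]&&\text{if }h=0&&(\text{Case III}).
\end{align*}
Here $\delta_n=1$ if $n_j$ is even for all $j\notin F$, and $\delta_n=0$ otherwise.
\end{thm}

\begin{rem}
By Steinberg's tensor product theorem, Theorem~\ref{A} gives $\ch L_p(m\om_k)$ for all $m\ge0$. In characteristic $2$ only $m=1$ is needed, and that case is in \cite{F2}.
\end{rem}

For an arbitrary special weight the answer is phrased in terms of cup diagrams. Let $N=\Q[t_1^{\pm1},\dots,t_m^{\pm1}]$ and $c_j=t_j+t_j^{-1}$, and put
\[
N_+=N/(c_i-c_j)_{i,j},\qquad N_-=N/(t_j^2-1)_j .
\]
Let $c\in N_+$ be the common image of the $c_j$. Define the polynomial $\tau_d$ by requiring $\tau_d(z+z^{-1})$ to be the character of the indecomposable tilting $\SL(2,K)$-module of highest weight $d$. These characters are known explicitly \cite{D}.

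Place a sequence of signs $\eta\in\{+,-\}^m$ on sites $1,\dots,m$. As long as possible, join an unjoined $+$ to an unjoined $-$ on its right such that all sites between them are already joined. We call these arcs \emph{plain cups}. The unjoined sites now read $-\cdots-+\cdots+$. Join these minus signs in consecutive pairs, starting from the left, by \emph{left cups}. The remaining sites $j_1<\dots<j_r$ are the \emph{rays}. Only $j_1$ can carry a minus sign, and $r\equiv m\pmod 2$.

Given an integer $\nu\ge0$, put $l=\min(\nu,\lceil r/2\rceil)$ and $d=\nu-l$. Form the product of the following factors.
\begin{itemize}
\item For each plain cup $i<j$, take $t_j^{-1}-t_i^{-1}$. For each left cup $i<j$, take $t_i^{-1}t_j^{-1}-1$.
\item If $l\ge1$, take $t_{j_r}-t_{j_r}^{-1}$, and take $t_j-t_i^{-1}$ for each of the $l-1$ \emph{right cups} $(i,j)=(j_{r-2},j_{r-1}),(j_{r-4},j_{r-3}),\dots$.
\item If $d\ge1$, take $\tau_d(c)$ if $m$ is odd, $t_{j_1}^d$ if $m$ is even and $r>0$, and $t_1^d+t_1^{-d}$ if $r=0$.
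\end{itemize}
If the ray $j_1$ carries a minus sign, apply to this product the \emph{flip} at $j_1$, that is, the linear map $t_{j_1}^i\mapsto t_{j_1}^{-1-i}$. Call the result $B_{\eta,\nu}$. We shall see that the $B_{\eta,\nu}$ form a basis of $N_+$, unitriangular with respect to a monomial basis, and that the $B_{\eta,0}$ form a basis of $N_-$.

Now let $x$ be special. Reduce the $x_j$ modulo $p$ into the interval $(-p/2,p/2)$. Sort the residues by decreasing absolute value, with the positive one first in case of a tie. Let $a$ be the sequence of absolute values and $\eta$ the sequence of signs, where $0$ has sign $+$. Let $\sg(x)$ be $\prod\eta_j$ times the sign of the sorting permutation. Put
\[
\Omega_a=\sum_{n\in\Z^m}\chi[a+pn]\,t^n .
\]

\begin{thm}\label{B}
Let $x$ be special, with invariants $a,\eta,\nu$. Let $\alpha$ be the coefficient of $B_{\eta,\nu}$ in the image of $\Omega_a$ in $N_+$. Let $\beta$ be the coefficient of $B_{\eta,0}$ in its image in $N_-$. Then
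\[
\sg(x)\,\ch L[x]=\begin{cases}\alpha&\text{if }\nu>0,\\ \frac12(\alpha+\beta)&\text{if }\nu=0.\end{cases}
\]
\end{thm}

Keeping $x$ fixed while $g$ varies gives a family of weights of the kind considered in \cite{GM}. The next result answers their question for infinitely many families in each characteristic.

\begin{thm}\label{C}
Let $x$ be special, and suppose that $m$ is odd or that $2\nu<r$. Then there are finitely many $m$-tuples $\zeta$ of roots of unity, of order dividing twice a power of $p$, and polynomials $P_\zeta$, such that for all large $g$
\[
\dim L[x]=\sum_\zeta P_\zeta(g)\prod_{j=1}^m(2+\zeta_j+\zeta_j^{-1})^g .
\]
\end{thm}

The hypothesis of Theorem~\ref{C} cannot be dropped; see Section~\ref{s5}.

Our use of Howe duality follows \cite{MP,F1}. The main new step is the computation of the $p$-canonical basis in a quotient of the antispherical module of type $\widetilde B_m$. Plain and left cups describe Kazhdan--Lusztig polynomials of type $(D_m,A_{m-1})$ in \cite{LS}. The moves in Section~\ref{s3} are versions of the star operations, which were developed for $p$-canonical bases in \cite{Je}. The functor in the appendix is modelled on that of Elias \cite{E} for dihedral groups.

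Section~\ref{s2} states two lemmas, and Section~\ref{s3} proves them, apart from one point which is deferred to Appendix~\ref{app}. The three theorems are deduced in Section~\ref{s4}. Section~\ref{s5} contains examples and a comparison with \cite{GM}.

\section{Two lemmas}\label{s2}

Fix real numbers $p/2>b_1>\dots>b_m>0$ such that $p,b_1,\dots,b_m$ are linearly independent over $\Q$. Let $\varphi\in N_+$. To a term $z^D$ of $\varphi(z^{\eta_1},\dots,z^{\eta_m})$ we assign the \emph{height} $pD+\sum\eta_jb_j$ and the \emph{label} $(\eta,\,D-\#\{j:\eta_j=-\})$. The \emph{top term} of $\varphi$ is the term of greatest height, taken over all $\eta$.

The elements $c^\nu\prod_{\eta_j=-}t_j^{-1}$ form a basis of $N_+$. Such an element has a top term with label $(\eta,\nu)$ and coefficient $1$. So does $B_{\eta,\nu}$. This can be checked one factor at a time, because apart from polynomials in $c$ the factors involve disjoint sets of variables. Only finitely many labels with $\nu\ge0$ lie below a given height, so the $B_{\eta,\nu}$ form a basis of $N_+$. The $B_{\eta,0}$ form a basis of
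\[
N^0=\operatorname{span}\Big\{\prod_{j\in S}t_j^{-1}:S\subset\{1,\dots,m\}\Big\}\subset N .
\]
This space injects into $N_+$ and maps isomorphically onto $N_-$.

It follows that $N_+$ and $N_-$ are the coordinate rings of
\[
\Sigma_+=\{(z^{\pm1},\dots,z^{\pm1}):z\in\mathbb C^*\}\quad\text{and}\quad\Sigma_-=\{1,-1\}^m .
\]
Put $\Sigma=\Sigma_+\cup\Sigma_-$ and $\Sigma_0=\Sigma\setminus\Sigma_+$. Let $\JJ\subset N$ be the ideal of $\Sigma$, and let $\oN=N/\JJ$. Let $\epsilon\in\oN$ be $1$ on $\Sigma_+$ and $-1$ on $\Sigma_0$.

Let $\oB_{\eta,0}\in\oN$ be the restriction of $B_{\eta,0}$. For $\nu>0$, let $\oB_{\eta,\nu}$ be $B_{\eta,\nu}$ on $\Sigma_+$ and zero on $\Sigma_0$; it then vanishes on all of $\Sigma_-$. There are $2^m-2$ sequences $\eta$ having a cup. Their $B_{\eta,0}$ vanish at $\pm(1,\dots,1)$, so they restrict to a basis of the functions on $\Sigma_0$. Therefore
\begin{equation}\label{list}
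\{\oB_{\eta,\nu}\}\ \cup\ \{\epsilon\oB_{\eta,0}:\eta\text{ has a cup}\}
\end{equation}
is a basis of $\oN$.

In Section~\ref{s3} we recall the $p$-canonical basis $\CC$ of $N$, and attach an element $C_x\in\CC$ to each integer vector $x_1>\dots>x_m>0$.

\begin{lem}\label{L1}
Let $a\in\Z^m$ with $p/2>a_1\ge\dots\ge a_m\ge0$. Then
\[
\Omega_a=\sum_x\ch L[x]\,C_x ,
\]
where $x$ runs over the strictly decreasing positive vectors in $Wa+p\Z^m$. These $C_x$ are distinct, and they are antisymmetric under the stabilizer of $a$ in $W$.
\end{lem}

\begin{lem}\label{L2}
The elements of $\CC\setminus\JJ$ map bijectively onto the basis \eqref{list}, up to signs. If $x$ is special, then $C_x$ maps to $\sg(x)\oB_{\eta,\nu}$.
\end{lem}

\section{Results from tilting theory}\label{s3}

Let $H=\Sp(2m,K)$, $\rho=(m,\dots,1)$ and $A=\sum_{w\in W}\det(w)Y^{w\rho}$. Let $T[x]$ be the indecomposable tilting $H$-module of highest weight $x-\rho$.

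By Adamovich and Rybnikov \cite{AR}, $\bigwedge(K^{2g}\otimes K^m)$ is a tilting module for both $\Sp(2g,K)$ and $H$, and each group generates the commutant of the other. Consequently the multiplicity of $L[x]$ in $\chi[y]$ equals the multiplicity of the Weyl module of highest weight $y-\rho$ in $T[x]$. Together with the dual Cauchy identity this reads
\begin{equation}\label{howe}
A\prod_{i=1}^g\prod_{j=1}^m(X_i+X_i^{-1}+Y_j+Y_j^{-1})=\sum_{y\in\Z^m}\chi[y]\,Y^y=\sum_x\ch L[x]\cdot A\ch T[x].
\end{equation}
Here $X$ and $Y$ are coordinates on the two maximal tori.

For $m=1$ we have $\oN=N_+=N$. Both lemmas then follow from \eqref{howe} and Donkin's formula \cite{D} for the tilting characters of $\SL(2)$, if we take $C_x=\sg(x)B_{\eta,\nu}$. We assume $m\ge2$ for the rest of this section.

Let $s_i$, for $1\le i<m$, exchange $t_i$ and $t_{i+1}$, and let $s_m$ invert $t_m$. Let $\pi$ be minus the flip at site $1$, and put $s_0=\pi s_1\pi$ and $\theta_i=1-s_i$.

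The affine Weyl group $W_{\rm aff}$ is generated by the reflections in the hyperplanes $y_i\in p\Z$ and $y_i\pm y_j\in p\Z$. Each alcove contains two points of $Wb+p\Z^m$. For the fundamental alcove they are $b$ and $b'=(p-b_1,b_2,\dots,b_m)$. For a dominant point $y=w(b+pn)$ put $N_y=\det(w)t^n$. These elements form a basis of $N$.

The $N_{ub}$, $u\in W_{\rm aff}$, are the standard basis of a copy of the antispherical module at $v=1$, on which the $\theta_i$ act as the Kazhdan--Lusztig generators. Moreover $N_{ub'}=\pi N_{ub}$. Let $C_{ub}$ be the $p$-canonical basis of this copy. Put $C_{ub'}=\pi C_{ub}$ and $\CC=\{C_y\}$. We call a sum of elements of $\CC$ \emph{effective}. We use the following standard properties (see \cite{JW}), which also hold for the Kazhdan--Lusztig basis.

\begin{itemize}
\item[(C1)] $C_y-N_y$ is a sum of elements $N_{y'}$ with $y'\in W_{\rm aff}y$ lower in the Bruhat order. For these, $y-y'$ is a nonnegative combination of positive roots.
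\item[(C2)] The operators $\pi$ and $\theta_i$ preserve effective elements. Since $p$ is odd, so does $\theta_i\theta_j\theta_i-\theta_i$ for $\{i,j\}=\{m-1,m\}$.
\item[(C3)] Consider those $y$ for which $\theta_iN_y=N_y+N_{y'}$ with $y'$ lower than $y$. The corresponding $C_y$ form a basis of $\theta_iN$.
\item[(C4)] Each $C_y$ is a sum of Kazhdan--Lusztig basis elements. Each Kazhdan--Lusztig basis element is $\ell$-canonical for all large primes $\ell$.
\end{itemize}

Let $x_1>\dots>x_m>0$ be integers. For small $\varepsilon>0$, write $x+\varepsilon\rho=w(a^\varepsilon+pn)$ with $p/2>a^\varepsilon_1>\dots>a^\varepsilon_m>0$. Put $C_x=C_y$ for $y=w(b+pn)$. If $x$ is special, then $\det w=\sg(x)$.

\begin{proof}[Proof of Lemma~\ref{L1}]
The formula of Riche and Williamson \cite{RW} holds for all $p$ and all blocks. It expresses the Weyl multiplicities of $T[x]$ as values at $1$ of antispherical $p$-Kazhdan--Lusztig polynomials, with each weight represented by the highest alcove whose closure contains it. The alcove containing $x+\varepsilon\rho$ is this highest alcove. By (C3), $C_x$ is therefore antisymmetric under the stabilizer of $a$. In our notation the formula says that the coefficient of $Y^{a+pn}$ in $A\ch T[x]$ is the coefficient of $t^n$ in $C_x$. Now extract the monomials $Y^{a+pn}$ from \eqref{howe}.
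\end{proof}

We turn to Lemma~\ref{L2}. Call a dominant point $y\in Wb+p\Z^m$ \emph{narrow} if $y_1-y_m<p$.

\begin{lem}\label{top}
Taking the label of the top term of $N_y$ is a bijection from the narrow points to the labels $(\eta,\nu)$ with $\nu\ge0$. For narrow $y$, the elements $C_y$ and $N_y$ have the same top term, with the same coefficient.
\end{lem}

\begin{proof}
For a dominant point $y=w(b+pn)$, the top term of $N_y$ has height $\sum y_j$. In its label, $\eta_j$ is the sign of $b_j+pn_j$ and $\nu=\sum\lfloor y_j/p\rfloor$. Given $\eta$, a narrow point consists of $m$ consecutive members of the set of positive numbers congruent to some $\eta_jb_j$. This proves the first claim.

In (C1) we have $\sum y'_j\le\sum y_j$. If equality holds, then $y'$ has the same label as $y$. Also $y-y'$ then involves only roots of $\GL(m)$, so $y'$ is narrow. Hence $y'=y$.
\end{proof}

\begin{lem}\label{ker}
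The ideal $\JJ$ is spanned by $\CC\cap\JJ$. The same holds for the Kazhdan--Lusztig basis.
\end{lem}

\begin{proof}
\emph{First we show that $\JJ$ is spanned by effective elements.} Let $\JJ'$ be the span of the elements $\theta_{i_1}\cdots\theta_{i_k}\theta_0\theta_1C$ with $C\in\CC$. It is stable under $W$ and $\pi$, so it is a $W$-stable ideal. The space $\theta_0\theta_1N$ consists of those $\varphi$ with
\[
\varphi(t_2,t_1,\dots)=-\varphi=(t_1t_2)^{-1}\varphi(t_2^{-1},t_1^{-1},\dots).
\]
Such a $\varphi$ vanishes if $t_1=t_2^{\pm1}$ or $\{t_1,t_2\}=\{1,-1\}$. Thus $\JJ'\subset\JJ$.

This space contains $(c_1-c_2)(1+t_1^{-1}t_2^{-1})$ and $(c_1-c_2)(t_1^{-1}+t_2^{-1})$. So $\JJ'$ contains $(c_i-c_j)\mathfrak m_{ij}$, where $\mathfrak m_{ij}=(1+t_it_j,\,t_i+t_j)$. Localize at a point of the torus. If its coordinates do not include both $1$ and $-1$, then all $\mathfrak m_{ij}$ become the unit ideal, and $\JJ'$ locally contains the ideal of $\Sigma_+$. Otherwise, for every $j$ some $c_i-c_j$ is a unit. Since $t_j^2-1\in\mathfrak m_{ij}$, it follows that $\JJ'$ locally contains the ideal of $\Sigma_-$. Hence $\JJ'=\JJ$.

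\emph{Next we show that if a sum of Kazhdan--Lusztig basis elements lies in $\JJ$, then each of them does.} By (C4), this finishes the proof. Choose a prime $\ell>2m$ for which the elements in question are $\ell$-canonical. For $\varphi\in N$ put
\[
\chi_\varphi=A^{-1}\sum_{w\in W}\det(w)\,w\big(Y^\rho\varphi(Y^\ell)\big).
\]
By \cite{RW}, this is the character of a tilting module in characteristic $\ell$ when $\varphi$ is $\ell$-canonical.

Let $G$ run over the subgroups $\GL(m)$ and $\Sp(2k)\times\Sp(2m-2k)$, $0<k<m$. Let $Z_G$ be the set of complex points $Y$ of the torus with $\alpha(Y)\ne1=\alpha(Y)^\ell$ for all roots $\alpha$ of $G$. Tilting modules restrict to tilting $G$-modules, because they are sums of summands of tensor powers of the natural module. By the modular Verlinde formula \cite{GeM,AP}, the character of a tilting $G$-module vanishes on $Z_G$ if and only if no indecomposable summand has highest weight in the open fundamental alcove. This property passes to summands. So it suffices to prove that $\varphi\in\JJ$ if and only if $\chi_\varphi$ vanishes on every $Z_G$.

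Note that $\Sigma$ is the union of the $W$-conjugates of the centres of the groups $G$. Let $\varphi\in\JJ$. Then $A\chi_\varphi$ vanishes on every $Z_G$. The set $Z_{\GL(m)}$ is a union of curves, on none of which $A$ vanishes identically, so $\chi_\varphi$ vanishes there. Let $Y$ lie in one of the other $Z_G$. If $Y^\ell\ne\pm(1,\dots,1)$, then $A(Y)\ne0$. Otherwise each set $\{Y_j,Y_j^{-1}\}$ has two elements and occurs for at most two $j$, so $Y$ is $W$-conjugate to a point of $Z_{\GL(m)}$. In both cases $\chi_\varphi(Y)=0$.

Conversely, suppose that $\chi_\varphi$ vanishes on $Z_G$, and let $t$ be central in $G$. Then $A\chi_\varphi$ vanishes at all $Y$ with $Y^\ell=t$. The functions $Y^{w\rho}$ are linearly independent on this set, since $\ell>2m$. Hence $\varphi(wt)=0$ for all $w\in W$.
\end{proof}

Thus $\CC\setminus\JJ$ maps bijectively onto a basis of $\oN$. Call $\varphi\in\oN$ \emph{basic} if $\varphi$ or $-\varphi$ belongs to this basis. The operator $\pi$ preserves basic elements. By (C3), $\oN_i=\theta_i\oN$ is spanned by basic elements.

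\begin{lem}\label{moves}
\begin{enumerate}
\item For $1\le i\le m-2$, the function $(t_{i+1}^{-1}-t_i^{-1})u(t_{i+2})$ is basic if and only if $(t_{i+2}^{-1}-t_{i+1}^{-1})u(t_i)$ is. Here $u$ may also depend on the variables not displayed.
\item Multiplication by $\epsilon$ preserves the basic elements of $\oN_{m-1}$. The involution $E$ inverting $t_{m-1}$ preserves the basic elements of $\oN_m$.
\item If $\varphi\in\oN_{m-1}$ is basic and $\epsilon\varphi\ne\varphi$, then $\theta_m\varphi$ is basic. If $\varphi\in\oN_m$ is basic and $E\varphi\ne\varphi$, then $\theta_{m-1}\varphi$ is basic.
\end{enumerate}
\end{lem}

\begin{proof}
We use the fact that mutually inverse matrices with nonnegative integer entries are permutation matrices.

(1) The coordinates of a point of $\Sigma$ take at most two values. So a function which is antisymmetric in three variables vanishes on $\Sigma$. It follows that $\theta_{i+1}:\oN_i\to\oN_{i+1}$ and $\theta_i:\oN_{i+1}\to\oN_i$ are mutually inverse, and that
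\begin{equation}\label{slide}
\theta_{i+1}\big((t_{i+1}^{-1}-t_i^{-1})u(t_{i+2})\big)=-(t_{i+2}^{-1}-t_{i+1}^{-1})u(t_i).
\end{equation}

(2) Evaluating at the points with $t_m=t_{m-1}^{\pm1}$ and on $\Sigma_0$ gives
\[
\theta_{m-1}\theta_m=1+\epsilon\ \text{ on }\oN_{m-1},\qquad\theta_m\theta_{m-1}=1+E\ \text{ on }\oN_m .
\]
So the involutions $\epsilon$ and $E$ have integer matrices on these spaces. The entries are nonnegative by (C2).

(3) We may assume that $\varphi$ belongs to the basis. In the first case write $\theta_m\varphi=\sum\varphi_j$ as a sum of basis elements, which lie in $\oN_m$. Each $\theta_{m-1}\varphi_j$ is effective. It is nonzero, because $\theta_m\theta_{m-1}\varphi_j=\varphi_j+E\varphi_j$. It is fixed by $\epsilon$, because $\oN_m$ vanishes on $\Sigma_0$. The sum of these elements is $\varphi+\epsilon\varphi$, so there is exactly one $j$. The second case is symmetric, since $E\theta_m=\theta_m\epsilon=\theta_m$ on $\oN_{m-1}$.
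\end{proof}

Put $Z_k=\prod_{i=1}^k(t_{2i}^{-1}-t_{2i-1}^{-1})$. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{odd}
If $m\ge3$ is odd, then $\tau_d(c)Z_{(m-1)/2}(t_m-t_m^{-1})$ is basic for all $d\ge0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{L2}]
\emph{Step 1: normal forms.} The moves of Lemma~\ref{moves}(1), the operator $\pi$ and the involution $E$ all commute with multiplication by $W$-invariant functions. By Lemma~\ref{moves}(1), the plain cups of a diagram can be slid aside, innermost first, and parked at either end of the row of sites. This does not affect whether the function is basic.

Start with an element of \eqref{list}, and park its plain cups on the right. Then $\pi$ turns the first left cup into a plain cup, which we park as well. Continue until no left cup remains, and use $\pi$ once more to undo the flip at the first ray, if there is one. Now park all plain cups on the left. Then $E$ turns the last right cup into a plain cup, which we park, and so on. We arrive at one of the following functions:
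\begin{itemize}
\item[(a)] $Z_k$, or $\epsilon Z_k$ with $k\ge1$;
\item[(b)] $Z_k(t_m-t_m^{-1})$ with $2k\le m-2$;
\item[(c)] $Z_{m/2-1}\,t_{m-1}^d(t_m-t_m^{-1})$ with $m$ even and $d\ge1$;
\item[(d)] $(t_1^d+t_1^{-d})Z_{m/2}$ on $\Sigma_+$ and zero on $\Sigma_0$, with $m$ even and $d\ge1$;
\item[(e)] the functions of Lemma~\ref{odd}.
\end{itemize}

\emph{Step 2: the normal forms are basic.} We have $Z_0=1\in\CC$. Identity \eqref{slide} holds exactly in $N^0$, since $N^0$ contains no nonzero polynomial antisymmetric in three variables. Slide the cups of $Z_{k-1}$ two sites to the right and apply $\theta_1\pi$. By induction this shows that one of $\pm Z_k$ is effective in $N$. By (C3), each of its constituents is antisymmetric under $s_1,s_3,\dots,s_{2k-1}$. By (C1), their monomials do not cancel. The monomials of $Z_k$ have coefficients $\pm1$ and form one orbit under these reflections. So there is only one constituent, and $Z_k$ is basic.

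For $k\ge1$, slide the last cup of $Z_k$ to the sites $m-1,m$. The resulting function does not vanish on $\Sigma_0$. Parts (2) and (3) of Lemma~\ref{moves} now give $\epsilon Z_k$ and (b).

For (c), start from (b) with $2k=m-2$. Up to sliding and signs, $\pi$ and $E$ act on the exponent of $t_{m-1}$ by $d\mapsto-1-d$ and $d\mapsto-d$. These maps generate a transitive group. Applying $\theta_{m-1}$ to (c) gives (d) up to sign, so (d) is basic by Lemma~\ref{moves}(3).

All members of \eqref{list} are therefore basic. They form a basis of $\oN$, so the first assertion follows.

\emph{Step 3: special weights.} If $x$ is special, then $C_x=C_y$ for the narrow point $y$ with label $(\eta,\nu)$. By Lemma~\ref{top} and the first assertion, $C_x$ agrees with $\sg(x)B_{\eta,\nu}$ on $\Sigma_+$. If $\nu>0$, only one member of \eqref{list} has this label, and we are done. If $\nu=0$, then $y_1<p$, so $C_x\in N^0$ by (C1). As $N^0$ injects into $N_+$, we get $C_x=\sg(x)B_{\eta,0}$.
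\end{proof}

\section{Proof of Theorems~\ref{A}, \ref{B} and \ref{C}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{B}]
Expand the restriction of $\Omega_a$ to $\Sigma$ in the basis \eqref{list}. By Lemmas~\ref{L1} and~\ref{L2}, the coefficient of $\oB_{\eta,\nu}$ is $u=\sg(x)\ch L[x]$. If $\nu>0$, restriction to $\Sigma_+$ gives $\alpha=u$. If $\nu=0$, let $u'$ be the coefficient of $\epsilon\oB_{\eta,0}$, or zero if $\eta$ has no cup. Restriction to $\Sigma_+$ gives $\alpha=u+u'$, and restriction to $\Sigma_-$ gives $\beta=u-u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\kappa$ be the number of pairs, let $f=|F|$, and let $o\in\{0,1\}$ be the number of $x_j$ divisible by $p$. Put $q=z^{-1}$ and $\sigma=z-q$, and identify $c$ with $z+q$. We use the inversion of the tilting characters of $\SL(2)$ (\cite{Er}, \cite[Theorem~1.1]{F2}) in the following form. For $\mu,\mu'\ge1$,
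\begin{equation}\label{inv}
\text{the constant term of }\ q^\mu\,\Phi_\mu(q^2)\,\sigma\,\tau_{\mu'-1}(c)\ \text{ is }\ \delta_{\mu\mu'} .
\end{equation}

\emph{Step 1: a linear form.} We identify the indices of $x$ with sites by the sorting permutation, and call the sites in $F$ free. If $x_j\le hp/2$ or $x_j\ge(h+1)p/2$, then the mirror image of $x_j$ in that point is again a coordinate of $x$. So $hp/2<x_j<(h+1)p/2$ for $j\in F$, and all free sites have sign $(-1)^h$. A pair occupies two adjacent sites, with signs $(+,-)$. If $o=1$, the multiple of $p$ occupies site $m$.

Let $D=\nu+\#\{j:\eta_j=-\}$, and let $\Omega'$ be the part of $\Omega_a$ of total degree congruent to $D$ modulo $2$. Each $B_{\eta',\nu'}$ is homogeneous modulo $2$, so we may compute $\alpha$ and $\beta$ from $\Omega'$.

By Lemmas~\ref{L1} and~\ref{L2}, a $B_{\eta',\nu'}$ occurring in $\Omega'$ is antisymmetric under the stabilizer of $a$. Inspection of its top term shows that it has a plain cup at each pair. If $o=1$, it shows that $\eta'_m=+$; then $\nu'>0$, since $B_{\eta',0}$ does not depend on $t_m$. From now on we consider only such $B=B_{\eta',\nu'}$ of the correct parity, and write $r'$ for the number of rays.

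Define $\Psi_\pm:N_+\to\Q[z^{\pm1}]$ as follows. At the sites which are not free, substitute $t_j=z^{\eta_j}$. At each free site, apply
\[
\psi_\pm(t^i)=z^i\pm q^{i+1}\quad(h\text{ even}),\qquad\psi_\pm(t^i)=q^i\pm z^i\quad(h\text{ odd}).
\]
Then
\[
q^D\Psi_\pm(\Omega')=\sg(x)\sum_{|n|\text{ even}}\chi[x+pn]\,q^{-|n|}\prod_{j\in F}(1\pm q^{2n_j+h+1}).
\]
Put $\Psi=\frac12(\Psi_++\Psi_-)$ if $h$ is odd and $o=1$, and $\Psi=\Psi_+$ otherwise. Put $\vartheta=1+q$ if $h$ is even and $o=0$, and $\vartheta=1$ otherwise. For $h>0$, let $\Lambda(\varphi)$ be the constant term of the expansion in $q$ of
\begin{equation}\label{Lam}
\vartheta\,q^D\,\Phi_{\nu^*}(q^2)(1-q^2)^{-e}\,\Psi(\varphi).
\end{equation}
By construction $\Lambda(\Omega')=\sg(x)\Gamma$.

\emph{Step 2: for $h>0$, $\Lambda(B)$ is $1$ if $B=B_{\eta,\nu}$ and $0$ otherwise.} It will follow that $\alpha=\sg(x)\Gamma$. In all cases $\Psi_\pm$ kills a plain cup on free sites. Each pair contributes a factor $\sigma$, and so does site $m$ if $o=1$.

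\smallskip\noindent(Case $h$ even.) Here $r=f+o$. The form $\psi_+$ is invariant under the flip, so left cups are killed too. By parity, at most one $B$ survives for each $\nu'$, and for $\nu'=\nu$ it is $B_{\eta,\nu}$. We have $\psi_+(1)=\psi_+(t^{-1})=1+q$ and $\psi_+(t-t^{-1})=(1+q)(c-2)$. Hence
\begin{equation}\label{even}
\Psi(B)=\sigma^{\kappa+o}(1+q)^f(c-2)^{-o}P_{\nu'} .
\end{equation}
Here $P_{\nu'}=(c-2)^{\nu'}$ for $\nu'\le\lceil r/2\rceil$. For $d=\nu'-\lceil r/2\rceil>0$, the polynomial $P_{\nu'}$ is $(c-2)^{\lceil r/2\rceil}$ times
\[
\tau_d(c)\quad(m\text{ odd}),\qquad\frac{z^d+q^{d+1}}{1+q}\quad(m\text{ even},\ r>0),\qquad z^d+q^d\quad(r=0).
\]
Since $D=\nu+\kappa$, expression \eqref{Lam} becomes $q^\nu\Phi_{\nu^*}(q^2)(1+q)(1-q)^{-r}P_{\nu'}$. It has no constant term if $\nu'<\nu$.

As $h\ge2$, we have $\nu\ge\max(r,1)$. So for $\nu'\ge\nu$ the identity $c-2=q^{-1}(1-q)^2$ turns the expression into, respectively,
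\[
q^{\nu^*}\Phi_{\nu^*}(q^2)\,\sigma\,\tau_d(c),\qquad q^{\nu-r/2}(z^d+q^{d+1}),\qquad q^\nu(1+q)(z^{\nu'}+q^{\nu'}).
\]
The constant term is $\delta_{\nu\nu'}$ in each case. In the first we use \eqref{inv}, and in the last we use $\nu'\equiv\nu\pmod2$.

\smallskip\noindent(Case $h$ odd, $o=0$.) Now $D=\nu+e$, so \eqref{Lam} is $q^\nu\Phi_{\nu^*}(q^2)\sigma^{-e}\Psi(B)$. A left cup contributes $\sigma^2$, and $\psi_+(t-t^{-1})=0$.

Suppose that $\eta'$ has a plus sign at some free site and that $\Psi(B)\ne0$. Then $\nu'=0$, and $\Psi(B)$ is $\sigma^\kappa$ times a polynomial in $c$ of degree less than $f$. Hence $\Lambda(B)=0$.

If $\eta'=\eta$, then $\sigma^{-e}\Psi(B)$ is as follows. For $m$ even, it is $1$ if $\nu'=0$ and $z^{\nu'}+q^{\nu'}$ otherwise. For $m$ odd, it is $c/\sigma$ if $\nu'=0$ and $\sigma\tau_{\nu'-1}(c)$ otherwise. So $\Lambda(B)=\delta_{\nu\nu'}$. For $m$ odd and $\nu>0$ this uses \eqref{inv}.

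\smallskip\noindent(Case $h$ odd, $o=1$.) Again $D=\nu+e$, and now $\nu\ge1$. Under both $\Psi_+$ and $\Psi_-$ a left cup contributes $\sigma^2$ and an unflipped right cup contributes $0$. A flipped right cup contributes $\pm\sigma^2$ to $\Psi_\pm$. Hence $\Psi(B)=0$ if $B$ has a right cup.

If $r'\ge3$ and there is no right cup, then $\nu'=1$. In that case $\Psi(B)$ is $\sigma^{\kappa+1}$ times a polynomial in $c$ of degree less than $f$, so $\Lambda(B)=0$.

If $r'=1$, then $\eta'=\eta$ and $\sigma^{-e}\Psi(B)=\sigma\tau_{\nu'-1}(c)$, and \eqref{inv} applies. If $r'=2$, the first ray carries a monomial $t^i$ and $\sigma^{-e}\Psi(B)=q^i$. So $\Lambda(B)$ is $1$ for $i=-\nu$ and $0$ otherwise, and $i=-\nu$ means $B=B_{\eta,\nu}$.

\smallskip
\emph{Step 3: conclusion.} In Case I we have $\nu>0$, and the theorem follows from Step~2 and Theorem~\ref{B}. In the other cases $\nu=o=0$.

In Case II, consider the monomial $\prod_{\eta_j=-}t_j\in N_-$. Among the $B_{\eta',0}$ under consideration it occurs only in $B_{\eta,0}$, and there with coefficient $1$. So $\beta=\sg(x)\sum_{n\in2\Z^m}\chi[x+pn]$.

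In Case III, first set $t_j=1$ at the free sites, and then take the coefficient of the same monomial. Up to parity, this again singles out $B_{\eta,0}$. So $\beta=\sg(x)\sum_{|n|\text{ even}}\delta_n\chi[x+pn]$.

It remains to find $\alpha$ in Case III. The smallest coordinate of $x$ is free, so $r>0$. Thus $P_{\nu'}$ vanishes at $c=2$ for all $\nu'>0$. By \eqref{even}, $\alpha$ is the value at $z=1$ of $\sigma^{-\kappa}(1+q)^{-f}\Psi(\Omega')$. A pair $\{i,j\}$ contributes $z^M$ to the term indexed by $n$, where $M=n_i+n_j+1$. By antisymmetry we may replace $z^M$ by $(z^M-q^M)/2$. After division by $\sigma$, this takes the value $M/2$ at $z=1$, which gives the stated product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The span $N^{\rm top}\subset N_+$ of the $B_{\eta',\nu'}$ with $2\nu'\ge r'$ is a $\Q[c]$-submodule. It contains the elements $B^*_{\eta'}=B_{\eta',\lceil r'/2\rceil}$. Let $z\in\mathbb C^*$ with $z\ne\pm1$. We claim that the $B^*_{\eta'}$ span the fibre of $N_+$ at $c=z+q$, which is the $m$-th tensor power of a plane.

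We use induction on $m$, the case $m=0$ being trivial. Consider a linear form which kills all $B^*_{\eta'}$. By induction it kills the tensors which are antisymmetric in two adjacent factors, so it is symmetric. The flip at site $1$ permutes the $B^*_{\eta'}$, so the form is also invariant under $s_0$ if $m\ge2$. It is therefore a combination of $\psi_+^{\otimes m}$ and $\psi_-^{\otimes m}$, where $\psi_\pm(t^i)=z^i\pm q^{i+1}$ are the eigenforms of the flip. On $B^*_{+\cdots+}$ these two forms take the nonzero values $(1\pm q)^m(c\mp2)^{\lceil m/2\rceil}$. On its flip, the first value is unchanged and the second changes sign. So the form is zero, and the claim follows.

Thus $(c^2-4)^MN_+\subset N^{\rm top}$ for some $M$. If $2\nu<r$, the coefficient of $B_{\eta,\nu}$ vanishes on this ideal. Suppose instead that $m$ is odd, and choose $p^s>\nu+1$. The multiples of $\tau_{p^s-1}=(z^{p^s}-q^{p^s})/\sigma$ are spanned by the $\tau_d$ with $d\ge p^s-1$. So the coefficient vanishes on $\tau_{p^s-1}(c)(c^2-4)^MN_+$.

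In either case Theorem~\ref{B} expresses $\ch L[x]$ as a finite combination of values and derivatives of $\Omega_a$ at points with $t_j^{2p^s}=1$, for some $s$. The coefficients do not depend on $g$. By \eqref{howe}, passing to dimensions turns $\Omega_a$ into
\begin{equation}\label{four}
p^{-m}\sum_{Y^p=t}Y^{-a}A(Y)\,\Theta(Y)^g,\qquad\Theta(Y)=\prod_j(2+Y_j+Y_j^{-1}).
\end{equation}
For large $g$, any given derivative of $\Theta^g$ at $\zeta$ is a polynomial in $g$ times $\Theta(\zeta)^g$.
\end{proof}

\section{Further Comments}\label{s5}

For $p\ge7$, the weights of \cite{GM} have $m=(p-3)/2$ and $x_1+x_2<p$. For $p=5$ they have $m=1$ and $x_1<p$. Under these conditions $\nu=0$ and there are no cups, so Theorem~\ref{B} reduces to the fundamental alcove formula $\ch L[x]=\sum_{|n|\text{ even}}\chi[x+pn]$. By \eqref{four}, the dimension is a sum over the points with $A(Y)\ne0$ and $Y^p=\mp(1,\dots,1)$. For $m=(p-3)/2$ the values of $\Theta$ at these points are
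\[
\frac{p}{4\sin^2(\pi j/p)}\quad\text{and}\quad\frac1{4\cos^2(\pi j/p)}.
\]
Their $g$-th powers are the ones appearing in the two sums of \cite[Theorem~1.1]{GM}.

\begin{ex}
Here is one instance of each case of Theorem~\ref{A} in rank $g=4$. We write $\chi(\la)$ for the Weyl character.
\begin{align*}
\ch L_3(2\om_3)&=\chi(2\om_3)-\chi(\om_4)+\chi(0),&\dim&=825-42+1=784,\\
\ch L_5(2\om_2)&=\chi(2\om_2)-\chi(\om_2),&\dim&=308-27=281,\\
\ch L_5(3\om_4)&=\chi(3\om_4)-\chi(2\om_2)+\chi(\om_2),&\dim&=4719-308+27=4438.
\end{align*}
The first module is a truncated symmetric power \cite{SZ}, and $784$ is indeed the coefficient of $u^6$ in $(1+u+u^2)^8$.
\end{ex}

More generally, $\dim L_3(2\om_{g-1})$ is the coefficient of $u^{2g-2}$ in $(1+u+u^2)^{2g}$. It grows like a constant times $9^g/\sqrt g$, so it has no formula as in Theorem~\ref{C}. In this family $m=2$ and $2\nu=r=2$.

Lemma~\ref{L2} should describe the cells attached to the nilpotent orbits of $\mathfrak{sp}_{2m}$ with at most two Jordan blocks; we have not used this interpretation. The subregular cell was studied earlier in \cite{Ra,KS}. For odd $m$, the orbit $(m,m)$ has reductive centralizer $\SL(2)$, and the appearance of $\tau_d$ fits the conjectures of \cite{AHR}.

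In characteristic zero, $\tau_d$ is replaced by a Weyl character (Step~3 of the appendix). Take $p=7$ and $x=(22,21,20)$, so that $d=7$. Then the character of $T[x]$ differs from its Kazhdan--Lusztig prediction, although $x_1+x_2<p^2$. This contradicts Andersen's conjecture \cite{An}. Counterexamples to that conjecture have already been announced by Speyer and Williamson, as reported in \cite{X}.

We do not treat weights that are not special, beyond what Steinberg's theorem gives. By \eqref{howe}, knowing the characters for all $\om_i+\om_j$ in all ranks is already equivalent to knowing all tilting characters of $\Sp(4,K)$. We also do not prove that the hypothesis of Theorem~\ref{C} is necessary for every special family.

\appendix
\section{Proof of Lemma~\ref{odd}}\label{app}

Let $m=2k-1\ge3$. Consider the three sets of commuting reflections indexed by
\[
I=\{1,3,\dots,m\},\qquad I'=\{0,3,5,\dots,m\},\qquad I''=\{2,4,\dots,m-1\}.
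\]
Write $\theta_I=\prod_{i\in I}\theta_i$, and similarly for the other sets. Put $\Xi=Z_{k-1}(t_m-t_m^{-1})$.

\medskip\noindent\textbf{Step 1: triangularity.}
The elements of $\oN$ antisymmetric under $I$ vanish on $\Sigma_-$, and they form the space $\Q[c]\,\Xi$. The operator $\theta_{I''}$ commutes with $\pi$. By \eqref{slide}, it moves the factor $t-t^{-1}$ of $\Xi$ to site $1$. There $\pi$ changes it into $1-t^{-2}$. Then $\theta_I$ moves it back and turns it into $t^2-t^{-2}$. Hence
\begin{equation}\label{cX}
\theta_I\theta_{I''}\,\pi\Xi=c\,\Xi,\qquad\theta_{I'}\theta_{I''}\,\Xi=c\,\pi\Xi .
\end{equation}

Let $y=w(b+pn)$ be the narrow point with label $((+,-,\dots,+,-,+),\,d+1)$, where $d\ge0$. For $i\in I\setminus\{m\}$ we have $n_i\ge0>n_{i+1}$. Also $n_m\ge1$, since otherwise $y_m=b_m$, all $y_j<p$, and the second entry of the label would be $0$. So for each $i\in I$ we have $\theta_iN_y=N_y+N_{y'}$ with $\sum y'_j<\sum y_j$.

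By (C3) and Lemma~\ref{top}, $C_y$ restricts to $\pm f_d(c)\,\Xi$, where $f_d$ is monic of degree $d$. It has the parity of $d$. These elements span $\Q[c]\,\Xi$, so they are all the basis elements in that space. Change the sign of $\Xi$, if necessary, so that it is one of them. By \eqref{cX}, every $c^d\Xi$ is effective, so all the signs are now $+$. The same discussion applies to the Kazhdan--Lusztig basis. We must show that $f_d=\tau_d$.

\medskip\noindent\textbf{Step 2: a Temperley--Lieb functor.}
Let $R$ be the symmetric algebra, over $\Z_p$ or $\Q_p$, of a Kac--Moody realization of $W_{\rm aff}$, with generators in degree $2$. This realization is faithful. By \cite{Ab,EW,JW}, its Soergel bimodules form a Krull--Schmidt category. The indecomposable ones give the $p$-canonical basis over $\Z_p$ and the Kazhdan--Lusztig basis over $\Q_p$. A Soergel bimodule has a \emph{class} in $\oN$, obtained by letting its character at $v=1$ act on $1$.

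Let $\SS_I$ be the category of summands of restrictions of Soergel bimodules to $(R,R^I)$-bimodules. For $M\in\SS_I$, the bimodule $MR=M\otimes_{R^I}R$ is a Soergel bimodule, and we call its class the class of $M$. We have
\[
\Hom^\bullet(MR,M'R)=\Hom^\bullet(M,M')\otimes_{R^I}R .
\]
The elements of $R$ of positive degree act centrally on $MR$, and they generate an ideal of endomorphisms whose degree zero part is nilpotent. So $M$ is indecomposable if and only if $MR$ is. Also $MR$ determines $M$, because its restriction is a sum of shifts of $M$. Define $\SS_{I'}$ in the same way.

Let $B_{I''}=R\otimes_{R^{I''}}R\,(k-1)$. Define $\mathsf F:\SS_I\to\SS_{I'}$ by restricting $MR\otimes_RB_{I''}\,(k)$, and define $\mathsf F':\SS_{I'}\to\SS_I$ symmetrically. On classes these functors act by $\theta_{I'}\theta_{I''}$ and $\theta_I\theta_{I''}$. They are composites of inductions and restrictions along Frobenius extensions. Hence they are biadjoint, and since $|I|=|I'|=k$ the units and counits have degree zero.

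Let $\alpha_I$ be the product of the simple roots in $I$, and let $\partial_I=\alpha_I^{-1}\theta_I$ be the Demazure operator. Here $\theta_i=1-s_i$ acts on $R$. The composite $\mathrm{id}\to\mathsf F'\mathsf F\to\mathrm{id}$ is multiplication by the scalar $\partial_I\theta_{I''}(\alpha_{I'})$.

This scalar can be computed modulo the invariant imaginary root. There, up to powers of $2$ which do not affect the result, $\alpha_0=-u_1-u_2$, $\alpha_i=u_i-u_{i+1}$ and $\alpha_m=u_m$. The substitution $u_1\mapsto-u_1$ exchanges $\alpha_I$ and $\alpha_{I'}$. Identity \eqref{slide} holds exactly for multilinear polynomials, with $u_i$ in place of $t_i^{-1}$. So the calculation of Step~1 gives $\theta_I\theta_{I''}(\alpha_{I'})=-2\alpha_I$. The scalar is therefore $-2$, and by symmetry so is the other one.

One of $\Xi$ and $\pi\Xi$ has even total degree, and is then the class of an indecomposable Soergel bimodule over $\Z_p$. By symmetry we may assume that it is $\Xi$. This bimodule has right descents $I$, so it is $Y_0R$ for some $Y_0\in\SS_I$. Let $Y_d$ be obtained from $Y_0$ by applying $\mathsf F,\mathsf F',\mathsf F,\dots$, with $d$ functors in all. From now on we write $\mathsf F$ for either functor. By \eqref{cX}, $Y_d$ has class $c^d\pi^d\Xi$.

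Let $V$ be the natural module of $\SL(2)$ over $\Z_p$. The modules
\[
TL(i,j)=\Hom_{\SL(2)}(V^{\otimes i},V^{\otimes j})
\]
form the Temperley--Lieb category with circle value $-2$. The adjunctions therefore give a functor $V^{\otimes d}\mapsto Y_d$, under which tensoring with $V$ on the right corresponds to $\mathsf F$. It extends to direct summands. By induction on $d$, it sends the indecomposable tilting module of highest weight $d$ to an object $Y(d)$ of class $\tau_d(c)\pi^d\Xi$. It remains to show that exactly one indecomposable summand of $Y(d)$ has nonzero class.

\medskip\noindent\textbf{Step 3: characteristic zero.}
Work over $\Q_p$, and divide $\SS_I$ and $\SS_{I'}$ by the morphisms factoring through objects of class zero. By Lemma~\ref{ker}, summands of such objects have class zero. The biadjoint functors descend to the quotients.

Call an indecomposable $M$ of nonzero class \emph{normalized} if $MR$ is self-dual. By Soergel's Hom formula, normalized objects have no morphisms of negative degree. Their morphisms of degree zero are the scalar multiples of isomorphisms.

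Let $M_d$ be the image of the simple $\SL(2,\Q_p)$-module of highest weight $d$. Then $\mathsf FM_d=M_{d+1}\oplus M_{d-1}$, with $M_{-1}=0$. This recursion shows that the graded character of $M_dR$ is bar-invariant.

We claim that $M_d$ is a normalized indecomposable in the quotient. This holds for $d=0$; assume it up to $d$. By Step~1, $M_{d+1}$ is the sum of one new indecomposable and of shifts of objects $M_j$ with $j\le d-1$. For such $j$,
\[
\Hom^i(M_j,M_{d+1}\oplus M_{d-1})=\Hom^i(M_{j+1}\oplus M_{j-1},M_d).
\]
For $i\le0$ the right side is zero, except that it is a line when $i=0$ and $j=d-1$. That line is accounted for by $M_{d-1}$ on the left. So $\Hom^i(M_j,M_{d+1})=0$ for all $i\le0$. By bar-invariance, the shifts of $M_j$ in $M_{d+1}$ occur symmetrically about zero, so none occurs. For the same reason the new summand is normalized. This proves the claim.

Consequently the degree zero morphisms $Y_i\to Y_j$ in the quotient, for $i\equiv j\pmod2$, are exactly $TL(i,j)\otimes\Q_p$.

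\medskip\noindent\textbf{Step 4: integrality.}
Let $\mathcal O(i,j)\subset TL(i,j)\otimes\Q_p$ be the image of the degree zero morphisms $Y_i\to Y_j$ defined over $\Z_p$. These are finitely generated $\Z_p$-modules containing $TL(i,j)$. They are closed under composition and under tensoring with $\mathrm{id}_V$ on the right. In particular $\mathcal O(0,0)=\Z_p$.

We claim that $\mathcal O(i,j)=TL(i,j)$. By bending strands on the right, it is enough to treat $\mathcal O(0,2n)$. If the claim fails, there is an invariant vector $v\in V^{\otimes2n}$, not divisible by $p$, with $v/p\in\mathcal O(0,2n)$. Then $v^{\otimes s}/p^s\in\mathcal O(0,2ns)$ for every $s$.

Choose a coordinate function $\xi$ on $V^{\otimes2ns}$ for which $\xi(v^{\otimes s})$ is a unit. Averaging $\xi$ over $\mathrm{SU}(2)$ gives an invariant form with rational coefficients, which agrees with $\xi$ on invariant vectors. Its coefficients are integrals of monomials in the matrix entries. Each is zero or of the form
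\[
\pm\int_0^1u^i(1-u)^{ns-i}\,du ,
\]
so its denominator divides $\operatorname{lcm}(1,\dots,ns+1)$. Multiplying the form by $p^{\lfloor\log_p(ns+1)\rfloor}$ therefore gives an element of $TL(2ns,0)$. Composing with $v^{\otimes s}/p^s$ shows that
\[
p^{\lfloor\log_p(ns+1)\rfloor-s}\in\mathcal O(0,0)=\Z_p .
\]
This is false for large $s$, and the claim is proved.

Thus the degree zero endomorphisms of $Y(d)$ map onto the endomorphism ring of an indecomposable tilting module over $\Z_p$. That ring is local. Decompose $Y(d)$ into indecomposables. Exactly one of the corresponding idempotents has nonzero image, and the other summands have class zero. So $\tau_d(c)\pi^d\Xi$ is basic, and hence so is $\tau_d(c)\Xi$. \qed

\end{document}
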